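\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}

\title[An asymptotic form of Jannsen's conjecture]
{The Chern class for $K_3$ and an asymptotic form of Jannsen's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$K$-theory, Chern class, Galois cohomology, Iwasawa algebra}
\subjclass{19F27, 11R34, 11R23}

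\begin{document}

\begin{abstract}
We prove an asymptotic form of Jannsen's conjecture for every smooth projective
variety $X$ over every number field, at every prime. If $b$ is the sum of the
Betti numbers of $X$, the groups $H^2(G_S,H^i(X^n)(i+r))$, which are conjectured
to vanish for $r\geq 2$, have total dimension $O(b^n/\sqrt n)$, uniformly in
$r$. A similar estimate holds for the irreducible representations of any
reductive group to which the Galois group maps. The arithmetic input is the
description of the $K$-groups of number fields by \'etale Chern classes.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a number field, let $p$ be a prime and let $S$ be a finite set of
places of $F$ containing those which divide $p\infty$. Let $G_S$ be the Galois
group of the maximal extension of $F$ unramified outside $S$. The \'etale Chern
class maps $K_3(F)$ to $H^1(G_S,\Z_p(2))$. Under some restrictions on $p$,
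Calegari, Garoufalidis and Zagier (\cite{cgz}) and Hutchinson (\cite{hut}) have
shown that the cyclic quantum dilogarithm computes this map modulo powers of
$p$. The map becomes an isomorphism on tensoring with $\Q_p$, so its target has
rank $r_2(F)$. By the Euler characteristic formula, this value of the rank is
equivalent to the finiteness of $H^2(G_S,\Z_p(2))$. Soul\'e (\cite{soule})
proved the corresponding finiteness for all twists $j\geq 2$.

The basic question is whether Soul\'e's theorem extends from number fields to
varieties. Let $Y$ be smooth and projective over $F$ with good reduction outside
$S$. Write $H^i(Y)=H^i_{\text{\'et}}(Y_{\bar F},\Q_p)$ and
$h^2(M)=\dim H^2(G_S,M)$. Jannsen (\cite{jannsen}) conjectured that
\[
h^2\bigl(H^i(Y)(j)\bigr)=0\qquad\text{for } j\geq i+2 .
\]
This would determine the dimension of the group $H^1(G_S,H^i(Y)(j))$ in which
the Chern classes of $Y$ take their values. It would also imply the weak
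Leopoldt conjecture (\cite[Appendix B]{pr}) for $H^i(Y)$. Beyond Artin--Tate
motives, the published results known to us rely on automorphic forms or on
complex multiplication (see for example \cite{kato}, \cite{ck}). For a general
motive one has the bound $h^2(M)\leq C\dim M$, which comes from reduction modulo
$p$.

In this note we show that the conjecture holds asymptotically, with a power
saving, for arbitrary varieties. Let $X$ be smooth, projective and geometrically
connected of positive dimension, with good reduction outside $S$. Let $b$ be the
sum of its Betti numbers, so that the cohomology of $X^n$ has dimension $b^n$.
Theorem \ref{thm:powers} below states that
\begin{equation}\label{eq:intro1}
\sum_i h^2\bigl(H^i(X^n)(i+r)\bigr)\leq C\,\frac{b^n}{\sqrt n}
\qquad (n\geq 1,\ r\in\Z),
\end{equation}
where $C$ is independent of $n$ and $r$. As a bound uniform in $r$, this is best
possible. For the twists which receive the Chern classes from $K_{2j-1}(X^n)$,
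with $j\geq 2$ fixed, Theorem \ref{thm:fixed} gives
\begin{equation}\label{eq:intro2}
\sum_i h^2\bigl(H^{2i}(X^n)(i+j)\bigr)\leq C_j\,\frac{b^n}{\sqrt n}.
\end{equation}
Asymptotic forms of the weak Leopoldt conjecture, and of the vanishing of Selmer
groups predicted by Bloch and Kato, follow (Corollaries \ref{cor:h1} and
\ref{cor:selmer}).

Both estimates come from Theorem \ref{thm:main}. It concerns an arbitrary
continuous homomorphism from $G_S$ to the $p$-adic points of a reductive group
$\bG$, with no hypothesis of geometric origin or semisimplicity. It says that
$h^2(V_\lambda(j))/\dim V_\lambda$ is $O(1/R)$ on average over the irreducible
representations $V_\lambda$ of $\bG$ with highest weight in a ball of radius
$R$.

We do not prove Jannsen's conjecture itself. Our bounds do not force any
particular group to vanish, and Remark \ref{rem:limit} shows that the method
cannot do so without further input.

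The proof has two steps. Soul\'e's theorem, applied to every finite layer of the
extension cut out by the representation, shows that a certain Iwasawa module is
torsion. We then show that a nonzero element of an Iwasawa algebra has small
cokernel on most algebraic representations. The idea of bounding $h^2$ by means
of an annihilator of an Iwasawa module is due to Coates and Kim (\cite{ck}), who
used it in the commutative case to study Selmer varieties. We do not discuss
Diophantine applications here. Passing from an Iwasawa algebra to a completed
enveloping algebra is a technique of Ardakov and Wadsley (\cite{aw}). The idea
of bounding cokernels by counting in the reduction modulo $p$ of the enveloping
algebra is due to Fu (\cite{fu}), who treated products of $\SL_2$ one weight at
a time in order to bound dimensions of spaces of automorphic forms. We treat a
whole ball of weights at once. This removes the need to control infinitesimal
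characters, and it works for all reductive groups, all compact subgroups and all
primes.

Section \ref{sec:review} collects the facts that we need about Galois
cohomology, Iwasawa algebras and Schur--Weyl duality. In section \ref{sec:f} we
state the main theorem and construct the annihilator $f$. In section
\ref{sec:env} we bound its cokernels. In section \ref{sec:tensor} we deduce
\eqref{eq:intro1}, \eqref{eq:intro2} and their consequences.

\section{Review of some background}\label{sec:review}

Throughout, $E$ is a finite extension of $\Q_p$ with ring of integers $\cO$,
uniformizer $\varpi$ and residue field $k$. A \emph{Galois representation} is a
continuous representation of $G_S$ on a finite-dimensional $E$-vector space.
Dimensions are taken over $E$ unless indicated otherwise. The cyclotomic
character is denoted by $\chi$, and $M(j)=M\otimes\chi^j$.

\subsection{Galois cohomology and Chern classes}
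For a Galois representation $M$, let
\[
d_\infty(M)=\sum_{v\mid\infty}\bigl([F_v:\R]\dim M-\dim H^0(F_v,M)\bigr).
\]

\begin{lem}\label{lem:galois}\
\begin{enumerate}
\item If $L/F$ is finite and unramified outside $S$, then
$h^2(M)\leq\dim H^2(G_{L,S},M)$.
\item $\dim H^1(G_S,M)=\dim H^0(G_S,M)+h^2(M)+d_\infty(M)$.
\item If $F$ is totally imaginary, then $G_S$ has $p$-cohomological dimension at
most $2$, and its cohomology with coefficients in a finite $p$-primary module is
finite.
\end{enumerate}
\end{lem}

\begin{proof}
Restriction followed by corestriction is multiplication by $[L:F]$, which gives
(1). For (2) and (3) see \cite[Chapter VIII, \S\S 3 and 7]{nsw}.
\end{proof}

By (1), we may replace $F$ by a finite extension unramified outside $S$ whenever
we wish to prove an upper bound for $h^2$. In particular we may assume that $F$
is totally imaginary, by adjoining the $2p$-th roots of unity.

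The following theorem of Soul\'e is our only deep arithmetic input. The case
$j=2$, which suffices for \eqref{eq:intro1}, is due to Garland and Tate.

\begin{thm}\label{thm:soule}
If $L$ is a totally imaginary finite extension of $F$ and $j\geq 2$, then
$H^2(G_{L,S},\Z_p(j))$ is finite.
\end{thm}

\begin{proof}
By \cite[VI.8.2]{weibel} this group is isomorphic to
$K_{2j-2}(\cO_{L,S})\otimes\Z_p$, which is finite by the theorems of Quillen and
Borel. See also \cite{soule}.
\end{proof}

\subsection{Iwasawa algebras}
A compact subgroup of $\GL_N(E)$ is a $p$-adic analytic group. It therefore has
a basis of neighbourhoods of $1$ consisting of open subgroups which are uniform
pro-$p$ groups. If $\Gamma$ is uniform, its Iwasawa algebra
$\Lambda=\Z_p[[\Gamma]]$ is a left and right Noetherian local ring without zero
divisors. (See \cite[Chapters 7--9]{ddms} for these facts.) Hence $\Lambda$ has
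a skew field of fractions, and any finite intersection of nonzero right ideals
of $\Lambda$ is nonzero. The elements of $\Lambda$ are the $\Z_p$-valued
measures on $\Gamma$, and $f\in\Lambda$ acts on a continuous representation
$\pi$ of $\Gamma$ by $\int_\Gamma\pi(g)\,df(g)$.

\begin{lem}\label{lem:base}
Suppose that $F$ is totally imaginary and that the uniform group $\Gamma$ is a
quotient of $G_S$. For each $j\in\Z$ there is a finitely generated right
$\Lambda$-module $\fX$, together with natural isomorphisms
\[
\fX\otimes_\Lambda T\cong H^2(G_S,T(j))
\]
for all left $\Lambda$-modules $T$ which are finitely generated over $\Z_p$.
\end{lem}

\begin{proof}
This is standard (compare \cite[\S 1.6]{fk}). By Lemma \ref{lem:galois} (3), the
functor $T\mapsto H^2(G_S,T(j))$ on finite $\Lambda$-modules is right exact and
has finite values. For an open two-sided ideal $I$, put
$\fX_I=H^2(G_S,(\Lambda/I)(j))$. This is a right $\Lambda$-module. Taking free
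presentations, we see that on modules killed by $I$ the functor is
$\fX_I\otimes_\Lambda-$. The compact module $\fX=\varprojlim\fX_I$ therefore
satisfies $\fX/\fX I=\fX_I$, and it is finitely generated by Nakayama's lemma.
The isomorphism for general $T$ is the inverse limit of those for the
$T/p^mT$.
\end{proof}

\subsection{Schur--Weyl duality}
Let $V=V_1\oplus\cdots\oplus V_t$, where $\dim V_a=N_a\geq1$, and let
$N=\dim V$. As a representation of $\prod_a\GL(V_a)$ we have
\[
V^{\otimes n}=\bigoplus_\lambda V_\lambda^{\oplus m_\lambda}.
\]
Here $\lambda=(\lambda^1,\dots,\lambda^t)$ runs over the tuples of partitions of
total size $n$ in which $\lambda^a$ has at most $N_a$ parts, and $V_\lambda$ is
the tensor product of the corresponding Schur functors. We regard $\lambda$ as a
vector in $\Z^N$. Let $\one=(1,\dots,1)$ and let $|\cdot|$ be the Euclidean norm
on $\R^N$.

\begin{lem}\label{lem:mult}
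Let $d=\sum_aN_a^2-1$. There are constants $C,c>0$, depending only on the $N_a$,
such that for all $n\geq1$ and all $\lambda$ as above
\[
m_\lambda\leq C\,\dim V_\lambda\cdot\frac{N^n}{n^{d/2}}\,
\exp\Bigl(-\frac cn\,\Bigl|\lambda-\frac nN\one\Bigr|^2\Bigr).
\]
\end{lem}

\begin{proof}
Put $l^a_i=\lambda^a_i+N_a-i$ and $\Delta_a=\prod_{i<i'}(l^a_i-l^a_{i'})$, and
let $n_a$ be the size of $\lambda^a$. By \cite[(4.11) and Theorem 6.3]{fh}, the
Schur functor attached to $\lambda^a$ has dimension
$\Delta_a/\prod_{i<N_a}i!$, and it occurs in $V_a^{\otimes n_a}$ with
multiplicity $n_a!\,\Delta_a/\prod_il^a_i!$. Also
$\bigotimes_aV_a^{\otimes n_a}$ occurs $n!/\prod_an_a!$ times in
$V^{\otimes n}$. List the $l^a_i$ as $l=(l_1,\dots,l_N)$. Their sum is $m=n+w$,
where $w=\sum_aN_a(N_a-1)/2$. Thus, with $\kappa=\prod_a\prod_{i<N_a}i!$,
\[
\frac{m_\lambda}{\dim V_\lambda}=\kappa\,\frac{n!}{l_1!\cdots l_N!}
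\leq\kappa\,n^{-w}\,\frac{m!}{l_1!\cdots l_N!}.
\]
Let $z=|l-\frac mN\one|$. Pinsker's inequality gives
$\sum_il_i\log(Nl_i/m)\geq z^2/2m$. Hence, by Stirling's formula,
\[
\frac{m!}{l_1!\cdots l_N!}\ll
\frac{N^m\sqrt m}{\prod_i\sqrt{l_i+1}}\,\exp\Bigl(-\frac{z^2}{2m}\Bigr)
\ll\frac{N^m}{m^{(N-1)/2}}\,\exp\Bigl(-\frac{z^2}{4m}\Bigr).
\]
The second inequality is clear if every $l_i\geq m/2N$. Otherwise
$z\geq m/2N$, and half of the exponential absorbs the power of $m$. To conclude,
note that $w+(N-1)/2=d/2$, and that $z$ differs from
$|\lambda-\frac nN\one|$ by a bounded amount.
\end{proof}

\section{The element $f$}\label{sec:f}

Let $\bG$ be a split connected reductive group of dimension $d$ over $E$. Fix a
split maximal torus and a Borel subgroup containing it. For a dominant weight
$\lambda$, let $V_\lambda$ be the irreducible representation of highest weight
$\lambda$. Fix a norm $\|\cdot\|$ on the real span of the weight lattice which
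is invariant under the Weyl group. For a character $\mu$ of $\bG$ and $R\geq1$,
let
\[
B(\mu,R)=\{\lambda\text{ dominant}\ :\ \|\lambda-\mu\|\leq R\}.
\]
By Weyl's dimension formula,
\[
\sum_{\lambda\in B(\mu,R)}(\dim V_\lambda)^2\asymp R^d
\qquad\text{as }R\to\infty .
\]

Our main theorem says that replacing one factor $\dim V_\lambda$ by
$h^2(V_\lambda(j))$ saves a factor $R$.

\begin{thm}\label{thm:main}
Let $\rho:G_S\to\bG(E)$ be a continuous homomorphism, and regard each
$V_\lambda$ as a Galois representation by means of $\rho$. Let $j\geq2$. Then
there is a constant $C$ such that
\[
\sum_{\lambda\in B(\mu,R)}\dim V_\lambda\cdot h^2\bigl(V_\lambda(j)\bigr)
\leq C\,R^{d-1}
\]
for every character $\mu$ of $\bG$ and every $R\geq1$.
\end{thm}

The arithmetic part of the proof is the following proposition.

\begin{prop}\label{prop:f}
Suppose that $F$ is totally imaginary and that the uniform group $\Gamma$ is a
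quotient of $G_S$. Let $j\geq2$. Then there are an integer $s$ and a nonzero
element $f\in\Lambda=\Z_p[[\Gamma]]$ such that
\[
h^2\bigl(M(j)\bigr)\leq s\,\dim(M/fM)
\]
for every Galois representation $M$ which factors through $\Gamma$.
\end{prop}

\begin{proof}
Let $\fX$ be the module of Lemma \ref{lem:base}, and let $x_1,\dots,x_s$
generate it. We claim that $\fX$ is a torsion module.

Suppose not, and let $Q$ be the skew field of fractions of $\Lambda$. Then
$\fX\otimes_\Lambda Q\neq0$, so there is a nonzero homomorphism of right modules
$\fX\to Q$. Multiplying on the left by a common denominator of the images of the
$x_a$, we obtain a nonzero homomorphism $\fX\to\Lambda$. For some open normal
subgroup $\Gamma'$ of $\Gamma$, the composite
\[
\fX\to\Lambda\to\Z_p[\Gamma/\Gamma']
\]
is still nonzero. Let $L$ be the extension of $F$ with group $\Gamma/\Gamma'$.
By Lemma \ref{lem:base} and Shapiro's lemma, the composite factors through
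\[
\fX\otimes_\Lambda\Z_p[\Gamma/\Gamma']
\cong H^2\bigl(G_S,\Z_p[\Gamma/\Gamma'](j)\bigr)
\cong H^2\bigl(G_{L,S},\Z_p(j)\bigr).
\]
This group is finite by Theorem \ref{thm:soule}, whereas $\Z_p[\Gamma/\Gamma']$
is torsion-free. The contradiction proves the claim.

The annihilator of each $x_a$ is thus a nonzero right ideal. Choose $f\neq0$ in
the intersection of these ideals. Then $\fX$ is a quotient of
$(\Lambda/f\Lambda)^s$. Applying Lemma \ref{lem:base} to a stable lattice in $M$
and inverting $p$, we find that $H^2(G_S,M(j))\cong\fX\otimes_\Lambda M$ is a
quotient of $(M/fM)^s$.
\end{proof}

\begin{rem}
The extension with group $\Gamma$ need not contain the cyclotomic
$\Z_p$-extension of $F$. This is what allows us to keep the weight fixed in
\eqref{eq:intro2}.
\end{rem}

\section{The enveloping algebra modulo $p$}\label{sec:env}

We keep the notation of section \ref{sec:f}. Let $\fg$ be the Lie algebra of
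$\bG$, and let $\fg_\cO\subset\fg$ be the Lie algebra of its split model over
$\cO$. It has a basis $x_1,\dots,x_d$ consisting of root vectors and of a basis
of the cocharacter lattice. Every algebraic representation of $\bG$ contains an
$\cO$-lattice stable under $\fg_\cO$.

Let $\cL=p\,\fg_\cO$ and $y_i=px_i$. Let $U$ be the enveloping algebra of $\cL$
over $\cO$, and let $\widehat U$ be its $\varpi$-adic completion. Because of the
stable lattices, $\widehat U$ acts on every algebraic representation of $\bG$.
Since $[\cL,\cL]\subset p\cL$, the Poincar\'e--Birkhoff--Witt theorem shows that
\[
\widehat U/\varpi\widehat U=U/\varpi U=k[y_1,\dots,y_d]
\]
is a commutative polynomial ring.

Fix a faithful representation of $\bG$. Let $\Omega\subset\bG(E)$ be a
neighbourhood of $1$ so small that, in this representation, $\log g$ is defined,
lies in $p^2\cL$ and satisfies $\exp(\log g)=g$ for all $g\in\Omega$.

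\begin{lem}\label{lem:micro}
Let $\Gamma\subset\Omega$ be a compact subgroup and let $f\in\Z_p[[\Gamma]]$ be
nonzero. Then there are $a\geq0$ and
$u\in\widehat U\setminus\varpi\widehat U$ such that $f$ acts as $\varpi^au$ on
every algebraic representation of $\bG$.
\end{lem}

\begin{proof}
The numbers $p^{2m}/m!$ lie in $\Z_p$ and tend to $0$. Hence
\[
e(g)=\sum_{m\geq0}\frac{(\log g)^m}{m!}
\]
defines a continuous function $e:\Gamma\to\widehat U$. The element $e(g)$ acts
as $g$ on the chosen faithful representation. Its action is compatible with
direct sums, tensor products, duals and subquotients, so it acts as $g$ on every
algebraic representation. Modulo each power of $\varpi$ the function $e$ is
locally constant. Thus
\[
\tilde f=\int_\Gamma e(g)\,df(g)\in\widehat U
\]
is defined, and it acts as $f$ on every algebraic representation.

The matrix coefficients of the algebraic representations form an $E$-algebra of
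continuous functions on $\Gamma$ which contains the constants and separates
points. By the non-archimedean Stone--Weierstrass theorem (\cite{kap}), this
algebra is dense in the space of all continuous functions $\Gamma\to E$. The
nonzero measure $f$ therefore acts non-trivially on some algebraic
representation, and so $\tilde f\neq0$. Since $\widehat U$ is $\varpi$-adically
separated, we can write $\tilde f=\varpi^au$ with $u\notin\varpi\widehat U$.
\end{proof}

For a character $\mu$ of $\bG$ and $R\geq1$, let $A=A(\mu,R)$ be the image of
\[
U\longrightarrow\prod_{\lambda\in B(\mu,R)}\End_E(V_\lambda).
\]
It stabilizes a lattice, so it is a finitely generated $\cO$-module. In
particular it is closed, and it is also the image of $\widehat U$.

\begin{lem}\label{lem:order}\
\begin{enumerate}
\item $A\otimes_\cO E=\prod_{\lambda\in B(\mu,R)}\End_E(V_\lambda)$.
\item There is a positive integer $m\leq c_1R$, where $c_1$ is independent of
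$\mu$ and $R$, such that $A/\varpi A$ is a quotient of
$k[y_1,\dots,y_d]/(y_1^m,\dots,y_d^m)$.
\end{enumerate}
\end{lem}

\begin{proof}\
\begin{enumerate}
\item The $V_\lambda$ are pairwise non-isomorphic, absolutely simple
$\fg$-modules, so this is the density theorem.
\item The weights of $V_\lambda$ lie in the convex hull of the Weyl orbit of
$\lambda$, and the Weyl group fixes $\mu$. So if $\lambda\in B(\mu,R)$, every
weight $\nu$ of $V_\lambda$ satisfies $\|\nu-\mu\|\leq R$.

If $x_i$ is a root vector for the root $\alpha$, it translates weights by
$\alpha$. Hence $y_i^m=0$ in $A$ as soon as $m\|\alpha\|>2R$.

If $x_i$ is a cocharacter, it acts semisimply with eigenvalues
$\langle\nu,x_i\rangle$. These lie in a set $J$ of $O(R)$ consecutive integers
centred at $\langle\mu,x_i\rangle$. Hence $\prod_{e\in J}(y_i-pe)=0$ in $A$, and
so $y_i^{\#J}=0$ in $A/\varpi A$. The number $\#J$ does not depend on $\mu$.
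\qedhere
\end{enumerate}
\end{proof}

\begin{prop}\label{prop:coker}
Let $\Gamma\subset\Omega$ be a compact subgroup and let $f\in\Z_p[[\Gamma]]$ be
nonzero. Then there is a constant $C$ such that
\[
\sum_{\lambda\in B(\mu,R)}\dim V_\lambda\cdot\dim(V_\lambda/fV_\lambda)
\leq C\,R^{d-1}
\]
for every character $\mu$ of $\bG$ and every $R\geq1$.
\end{prop}

\begin{proof}
Let $u$ be as in Lemma \ref{lem:micro}, so that $fV_\lambda=uV_\lambda$. Let
$\bar u\neq0$ be its image in $k[y_1,\dots,y_d]$, and let $\delta$ be the degree
of $\bar u$. By Lemma \ref{lem:order} (1),
\[
(A/uA)\otimes_\cO E=\prod_{\lambda\in B(\mu,R)}
\mathrm{Hom}_E(V_\lambda,V_\lambda/uV_\lambda).
\]
So the sum to be estimated is the rank of the finitely generated $\cO$-module
$A/uA$. This rank is at most $\dim_kA/(uA+\varpi A)$. By Lemma \ref{lem:order}
(2), it is therefore at most
\[
\dim_k\ k[y_1,\dots,y_d]/(\bar u,y_1^m,\dots,y_d^m).
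\]
Let $y_1^{a_1}\cdots y_d^{a_d}$ be the leading monomial of $\bar u$ for some
monomial order. The last quotient is spanned by the monomials which have all
exponents less than $m$ and are not divisible by this leading monomial. In each
of them the exponent of some $y_i$ is less than $a_i$. There are thus at most
$(a_1+\dots+a_d)m^{d-1}\leq\delta m^{d-1}$ of them, and $m\leq c_1R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:galois} (1) we may assume that $F$ is totally imaginary. After
a further finite extension, we may also assume that $\Gamma=\rho(G_S)$ is
uniform and contained in $\Omega$. Let $s$ and $f$ be given by Proposition
\ref{prop:f}. Then $h^2(V_\lambda(j))\leq s\dim(V_\lambda/fV_\lambda)$ for all
$\lambda$, and Proposition \ref{prop:coker} gives the result.
\end{proof}

For groups of semisimple rank one the saving is as large as the dimension of the
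representations, as in the following example.

\begin{cor}\label{cor:sym}
Let $V$ be the rational $p$-adic Tate module of an elliptic curve over $F$ with
good reduction outside $S$, and let $j\geq2$. Then there is a constant $C$ such
that, for all $R\geq1$,
\[
\sum_{0\leq m\leq R}h^2\bigl((\mathrm{Sym}^{2m}V)(j-m)\bigr)\leq CR .
\]
\end{cor}

\begin{proof}
Take $\bG=\mathrm{PGL}(V)$, so that $d=3$. Since $\det V=\chi$, its irreducible
representations give the Galois representations $(\mathrm{Sym}^{2m}V)(-m)$. By
Theorem \ref{thm:main},
\[
\sum_{m\leq R}(2m+1)\,h^2\bigl((\mathrm{Sym}^{2m}V)(j-m)\bigr)\ll R^2 .
\]
So the terms with $R/2<m\leq R$ contribute $O(R)$ to the sum in the statement.
Now sum over dyadic ranges.
\end{proof}

\begin{rem}\label{rem:limit}
The exponent in Proposition \ref{prop:coker} cannot be improved. If $\bG=\SL_2$
and $f=g-1$ with $g\neq1$ unipotent, then $V_\lambda/fV_\lambda$ has dimension
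one for every $\lambda$. In particular, the existence of $f$ alone cannot imply
that $h^2(V_\lambda(j))$ vanishes.
\end{rem}

\section{Tensor powers}\label{sec:tensor}

By Lemma \ref{lem:mult}, the constituents of $V^{\otimes n}$ are concentrated in
a ball of radius about $\sqrt n$ whose centre moves with $n$. This is why we
required Theorem \ref{thm:main} to be uniform in $\mu$.

\begin{prop}\label{prop:tensor}
Let $V=V_1\oplus\cdots\oplus V_t$ be a direct sum of nonzero Galois
representations, of total dimension $N\geq2$. Suppose that $\det V_1$ has finite
order.
\begin{enumerate}
\item For each $j\geq2$ there is a constant $C_j$ such that
$h^2(V^{\otimes n}(j))\leq C_jN^n/\sqrt n$ for all $n\geq1$.
\item If moreover $V_2=E(1)$, there is a constant $C$ such that
$h^2(V^{\otimes n}(r))\leq CN^n/\sqrt n$ for all $n\geq1$ and all $r\in\Z$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem:galois} (1) we may assume that $\det V_1$ is trivial. Then
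$G_S$ maps to the group
\[
\bG=\SL(V_1)\times\GL(V_2)\times\cdots\times\GL(V_t),
\]
which has dimension $d=\sum_aN_a^2-1\geq1$. Its weight lattice is the quotient
of $\Z^N$ by the multiples of the weight of $\det V_1$. We use the quotient of
the Euclidean norm. The weights $\lambda$ occurring in $V^{\otimes n}$ all have
coordinate sum $n$, so they remain distinct in the quotient. Let $\mu_n$ be the
character of $\bG$ given by $\lfloor n/N\rfloor\one$.

(1) For an integer $q\geq0$, let $\Sigma_q$ be the set of $\lambda$ occurring in
$V^{\otimes n}$ with
\[
q\sqrt n\leq\Bigl|\lambda-\frac nN\one\Bigr|<(q+1)\sqrt n .
\]
Then $\Sigma_q$ injects into $B(\mu_n,(q+1)\sqrt n+\sqrt N)$. By Lemma
\ref{lem:mult} and Theorem \ref{thm:main},
\begin{align*}
h^2\bigl(V^{\otimes n}(j)\bigr)
&=\sum_{q\geq0}\ \sum_{\lambda\in\Sigma_q}m_\lambda\,
h^2\bigl(V_\lambda(j)\bigr)\\
&\ll\frac{N^n}{n^{d/2}}\sum_{q\geq0}\exp(-cq^2)
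\sum_{\lambda\in\Sigma_q}\dim V_\lambda\cdot h^2\bigl(V_\lambda(j)\bigr)\\
&\ll\frac{N^n}{n^{d/2}}\sum_{q\geq0}\exp(-cq^2)\,(q+1)^{d-1}\,n^{(d-1)/2}
\ \ll\ \frac{N^n}{\sqrt n}.
\end{align*}

(2) Let $\nu$ be the character by which $\bG$ acts on $V_2$. As Galois
representations, $V_\lambda(r)=V_{\lambda+(r-2)\nu}(2)$. We repeat the argument
of (1) with $j=2$ and with the centre $\mu_n+(r-2)\nu$ in place of $\mu_n$. The
constant in Theorem \ref{thm:main} does not depend on the centre, so the bound
does not depend on $r$.
\end{proof}

For the rest of the note, $X$ is a smooth, projective, geometrically connected
variety of dimension $D\geq1$ over $F$, with good reduction outside $S$. We let
$b$ be the sum of its Betti numbers, and we take $E=\Q_p$. We will use the
isomorphism
\begin{equation}\label{eq:dual}
H^i(Y)^*\cong H^i(Y)(i),
\end{equation}
which holds for any smooth projective $Y$ by Poincar\'e duality and the hard
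Lefschetz theorem.

\begin{thm}\label{thm:powers}
There is a constant $C$ such that, for all $n\geq1$ and all $r\in\Z$,
\[
\sum_i h^2\bigl(H^i(X^n)(i+r)\bigr)\leq C\,\frac{b^n}{\sqrt n}.
\]
\end{thm}

\begin{proof}
Let $V=\bigoplus_iH^i(X)(i)$. By the K\"unneth formula,
$V^{\otimes n}\cong\bigoplus_iH^i(X^n)(i)$. The representation $V$ has the
summand $V_1=H^0(X)=\Q_p$. An ample class $\eta\in H^2(X)(1)$ spans a trivial
subrepresentation, and the kernel of cup product with $\eta^{D-1}$ is a
complement to it. So $H^2(X)(2)$ has a summand $V_2=\Q_p(1)$. Now apply
Proposition \ref{prop:tensor} (2).
\end{proof}

\begin{rem}
The bound is sharp. Take $X=\mathbb P^1$ and $r=1-\lfloor n/2\rfloor$. Then
$V^{\otimes n}(r)$ contains $\Q_p(1)$ with multiplicity
$\binom n{\lfloor n/2\rfloor}\asymp2^n/\sqrt n$. By class field theory,
$h^2(\Q_p(1))>0$ as soon as $S$ contains two finite places.
\end{rem}

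\begin{thm}\label{thm:fixed}
Let $j\geq2$. There is a constant $C_j$ such that, for all $n\geq1$,
\[
\sum_i h^2\bigl(H^{2i}(X^n)(i+j)\bigr)\leq C_j\,\frac{b^n}{\sqrt n}.
\]
Moreover, for all $i$ and $n\geq 1$ with $ni$ even,
\[
h^2\bigl(H^i(X)^{\otimes n}(ni/2+j)\bigr)
\leq C_j\,\frac{(\dim H^i(X))^n}{\sqrt n}.
\]
\end{thm}

\begin{proof}
We may assume that $F$ contains the $p^3$-th roots of unity. Then
$\psi=\exp(\frac12\log\chi)$ is a continuous character with $\psi^2=\chi$. By
\eqref{eq:dual}, each $W_i=H^i(X)\otimes\psi^i$ is self-dual, so its determinant
has order at most $2$.

For the first assertion, apply Proposition \ref{prop:tensor} (1) with $t=1$ and
$V=\bigoplus_iW_i$. Indeed $V^{\otimes n}\cong\bigoplus_iH^i(X^n)\otimes\psi^i$
has $\bigoplus_iH^{2i}(X^n)(i)$ as a direct summand.

For the second assertion, apply the same proposition with $V=W_i$ when
$\dim W_i\geq2$. When $\dim W_i\leq1$, the representation $W_i$ has finite
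image, and the left-hand side vanishes by Theorem \ref{thm:soule}.
\end{proof}

We finish with the consequences announced in the introduction. Let $T$ be a
stable lattice in a Galois representation $M$, and let $F_m$ run over the layers
of the cyclotomic $\Z_p$-extension of $F$. Let $\delta(M)$ be the rank of
$\varprojlim_mH^2(G_{F_m,S},T)$ over the Iwasawa algebra of that extension. The
weak Leopoldt conjecture predicts that $\delta(M)=0$ when $M$ comes from
geometry.

\begin{cor}\label{cor:h1}
Let $M_{n,r}=\bigoplus_iH^i(X^n)(i+r)$, which has dimension $b^n$. With the
constant $C$ of Theorem \ref{thm:powers}:
\begin{enumerate}
\item for all $r\geq1$,
\[
0\leq\dim H^1(G_S,M_{n,r})-d_\infty(M_{n,r})\leq C\,b^n/\sqrt n;
\]
\item for all $r\in\Z$, $\delta(M_{n,r})\leq C\,b^n/\sqrt n$.
\end{enumerate}
\end{cor}

\begin{proof}
For $r\geq1$ the weights of $M_{n,r}$ are negative, so $H^0(G_S,M_{n,r})=0$ and
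(1) follows from Lemma \ref{lem:galois} (2). The coinvariants of
$\varprojlim_mH^2(G_{F_m,S},T)$ have $\Z_p$-rank at least $\delta(M)$, and after
inverting $p$ they are isomorphic to $H^2(G_S,M)$. Thus $\delta(M)\leq h^2(M)$,
which gives (2).
\end{proof}

The conjectures of Bloch and Kato (\cite{bk}) predict that the Selmer group
$H^1_f(F,H^i(Y)(j))$ vanishes whenever $i>2j$. The next result confirms this
asymptotically for $Y=X^n$, outside a window of width about $\sqrt n$ around the
central twist.

\begin{cor}\label{cor:selmer}
With the constant $C$ of Theorem \ref{thm:powers}, for all $n\geq1$, all
$j\in\Z$ and all real $\tau>0$,
\[
\sum_{i\geq2j+\tau\sqrt n}\dim H^1_f\bigl(F,H^i(X^n)(j)\bigr)
\leq b^n\Bigl(\frac C{\sqrt n}
+[F:\Q]\exp\Bigl(-\frac{\tau^2}{2D^2}\Bigr)\Bigr).
\]
\end{cor}

\begin{proof}
Let $M=H^i(X^n)(j)$ with $i>2j$, so that $H^0(G_S,M)=0$. In what follows $v$
runs over the finite places in $S$. Let $Z$ be the kernel of
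$H^1(G_S,M)\to\bigoplus_vH^1(F_v,M)$. The Poitou--Tate sequence
(\cite[Chapter VIII, \S6]{nsw}) gives an exact sequence
\[
0\to Z^*\to H^2\bigl(G_S,M^*(1)\bigr)\to\bigoplus_vH^0(F_v,M)^*\to0 .
\]
For $v\nmid p$, the local group $H^1_f(F_v,M)$ has the same dimension as
$H^0(F_v,M)$. For $v\mid p$, its dimension exceeds that of $H^0(F_v,M)$ by
$\dim_{\Q_p}D_{\mathrm{dR}}(M)/\mathrm{Fil}^0$ (\cite[Corollary 3.8.4]{bk}). By
the de Rham comparison theorem, these excesses add up to
$[F:\Q]\sum_{a<j}h^{a,i-a}(X^n)$, where the $h^{a,a'}$ are the Hodge numbers.
Using \eqref{eq:dual}, we obtain
\[
\dim H^1_f(F,M)\leq h^2\bigl(H^i(X^n)(i+1-j)\bigr)
+[F:\Q]\sum_{a<j}h^{a,i-a}(X^n).
\]

Now sum over $i\geq2j+\tau\sqrt n$. The first terms contribute at most
$Cb^n/\sqrt n$, by Theorem \ref{thm:powers} with $r=1-j$. The second terms
involve only Hodge numbers $h^{a,a'}(X^n)$ with $a'-a>\tau\sqrt n$. Give the
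pair $(a,a')$ the probability $h^{a,a'}(X^n)/b^n$. By the K\"unneth formula and
Hodge symmetry, $a'-a$ is then distributed as a sum of $n$ independent variables
with mean zero and values in $[-D,D]$. By Hoeffding's inequality, it exceeds
$\tau\sqrt n$ with probability at most $\exp(-\tau^2/2D^2)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aw}
K.~Ardakov and S.~Wadsley.
\newblock On irreducible representations of compact $p$-adic analytic groups.
\newblock {\em Ann. of Math. (2)} 178 (2013), 453--557.

\bibitem{bk}
S.~Bloch and K.~Kato.
\newblock $L$-functions and Tamagawa numbers of motives.
\newblock In {\em The Grothendieck Festschrift, Vol.~I}, Progr. Math. 86,
Birkh\"auser, 1990, 333--400.

\bibitem{cgz}
F.~Calegari, S.~Garoufalidis and D.~Zagier.
\newblock Bloch groups, algebraic $K$-theory, units, and Nahm's conjecture.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup.} 56 (2023), 383--426.

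\bibitem{ck}
J.~Coates and M.~Kim.
\newblock Selmer varieties for curves with CM Jacobians.
\newblock {\em Kyoto J. Math.} 50 (2010), 827--852.

\bibitem{ddms}
J.~D. Dixon, M.~P.~F. du~Sautoy, A.~Mann and D.~Segal.
\newblock {\em Analytic pro-$p$ groups}, second edition.
\newblock Cambridge University Press, 1999.

\bibitem{fu}
W.~Fu.
\newblock Sharp bounds on multiplicities of Bianchi modular forms.
\newblock {\em Ann. of Math. (2)} 200 (2024).

\bibitem{fk}
T.~Fukaya and K.~Kato.
\newblock A formulation of conjectures on $p$-adic zeta functions in
non-commutative Iwasawa theory.
\newblock {\em Amer. Math. Soc. Transl. Ser. 2} 219 (2006), 1--85.

\bibitem{fh}
W.~Fulton and J.~Harris.
\newblock {\em Representation theory. A first course}.
\newblock Graduate Texts in Mathematics 129, Springer, 1991.

\bibitem{hut}
K.~Hutchinson.
\newblock The Chern class for $K_3$ and the cyclic quantum dilogarithm.
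\newblock arXiv preprint, 2021.

\bibitem{jannsen}
U.~Jannsen.
\newblock On the $\ell$-adic cohomology of varieties over number fields and its
Galois cohomology.
\newblock In {\em Galois groups over $\Q$}, MSRI Publ. 16, Springer, 1989,
315--360.

\bibitem{kap}
I.~Kaplansky.
\newblock The Weierstrass theorem in fields with valuations.
\newblock {\em Proc. Amer. Math. Soc.} 1 (1950), 356--357.

\bibitem{kato}
K.~Kato.
\newblock $p$-adic Hodge theory and values of zeta functions of modular forms.
\newblock {\em Ast\'erisque} 295 (2004), 117--290.

\bibitem{nsw}
J.~Neukirch, A.~Schmidt and K.~Wingberg.
\newblock {\em Cohomology of number fields}, second edition.
\newblock Springer, 2008.

\bibitem{pr}
B.~Perrin-Riou.
\newblock Fonctions $L$ $p$-adiques des repr\'esentations $p$-adiques.
\newblock {\em Ast\'erisque} 229 (1995).

\bibitem{soule}
C.~Soul\'e.
\newblock $K$-th\'eorie des anneaux d'entiers de corps de nombres et cohomologie
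\'etale.
\newblock {\em Invent. Math.} 55 (1979), 251--295.

\bibitem{weibel}
C.~A. Weibel.
\newblock {\em The $K$-book. An introduction to algebraic $K$-theory}.
\newblock Graduate Studies in Mathematics 145, American Mathematical Society,
2013.

\end{thebibliography}

\end{document}
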